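\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb R)}
\newcommand{\vol}{\mathrm{vol}}

\title{Short proofs of the Fu--Sanchez theorems on saddle connection gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Sanchez proved that the rescaled saddle connection directions of a typical translation surface converge to a stationary point process, that its joint gap distributions are regular, and that it becomes Poisson in large genus. We give short proofs of these results. The fixed-genus limit comes from Birkhoff's theorem. The Lipschitz bound comes from the fact that a new point borders only two gaps. The Poisson limit comes from one inequality, obtained by splitting a single double zero.
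\end{abstract}

\maketitle

\section{Statements}

Let $X$ be a translation surface of area one and genus $g\ge2$. Let $\Lambda_X\subset\R^2$ be the set of holonomy vectors of its oriented saddle connections. Let $\mu$ be an ergodic $\SL$-invariant probability measure on a stratum $\cH^1(\kappa)$, with support $\cM$.

The arguments of the vectors of $\Lambda_X$ of length at most $R$ form a $2\pi$-periodic set $\{\dots<\theta_i<\theta_{i+1}<\dots\}$ with $D_R$ points per period. The \emph{direction process} is $\xi^R_X=\{\theta_i-\theta:i\in\Z\}$, with $\theta$ uniform in $[0,2\pi)$. The \emph{slope process} $\xi_\mu$ is the random set
\[
\xi(X)=\{y/x:(x,y)\in\Lambda_X,\ 0<x<1\},\qquad X\sim\mu .
\]

Below, a \emph{process} is a stationary simple point process on $\R$ that has intensity $\lambda\in(0,\infty)$ and is almost surely unbounded in both directions. List its points in increasing order, with $x_0\le0<x_1$, and put $\Delta_i=x_{i+1}-x_i$. For a tuple $J=(j_1,\dots,j_m)$ of distinct integers, the \emph{joint gap law} $Q^J$ is the probability measure on $\R^m$ defined by
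\begin{equation}\label{palm}
\E\,\#\{i:x_i\in(0,L],\ (\Delta_{i+j_1},\dots,\Delta_{i+j_m})\in E\}=\lambda L\,Q^J(E).
\end{equation}
The left side is linear in $L$ by stationarity, and $Q^J$ is the law of these gaps under the Palm distribution. We write $G^J_\xi$ for the distribution function of the joint gap law of a process $\xi$.

\begin{theorem}\label{A}
Let $\mu$ be any ergodic $\SL$-invariant probability measure, and put $G^J=G^J_{\xi_\mu}$.
\begin{enumerate}
\item[(a)] For $\mu$-almost every $X$, the process $R^2\xi_X^R$ converges in distribution to $\xi_\mu$ as $R\to\infty$. Moreover, for all $J$ and all $t\in[0,\infty)^m$,
\[
\frac1{D_R}\#\{1\le i\le D_R: R^2(\theta_{i+j_\ell+1}-\theta_{i+j_\ell})\le t_\ell\text{ for all }\ell\}\longrightarrow G^J(t).
\]
\item[(b)] $G^J$ is continuous on $[0,\infty)^m$. For $a>0$ and $t,t'\in[a,\infty)^m$,
\[
|G^J(t')-G^J(t)|\le\frac2a\sum_\ell|t'_\ell-t_\ell| .
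\]
\item[(c)] $Q^J$ is absolutely continuous if $m\le2$, and singular if $m\ge\dim_\R\cM$.
\item[(d)] If $\mu$ is the Masur--Veech measure of a connected component, then $G^J>0$ on $(0,\infty)^m$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
Let $\xi_g$ be the slope process of the Masur--Veech measure on $\cH^1(1^{2g-2})$. As $g\to\infty$, the process $g^2\xi_g$ converges in distribution to the Poisson process of intensity $8$. Moreover, for every $J$,
\[
\sup_{t\in[0,\infty)^m}\Bigl|G^J_{\xi_g}(t)-\prod_{\ell=1}^m\bigl(1-e^{-8g^2t_\ell}\bigr)\Bigr|\longrightarrow0 .
\]
\end{theorem}

\subsection*{Earlier work}
These statements contain the four main theorems of Fu and Sanchez \cite[Theorems 1--4]{FS}. Before them, Athreya and Chaika \cite{AC} had obtained the limiting law of one gap. Masur, Rafi and Randecker \cite{MRR} had obtained a large-genus Poisson limit for the lengths of saddle connections. To my knowledge the proofs in \cite{FS}, which adapt and rely on \cite{MRR}, are the only earlier proofs of the full statements.

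\subsection*{What is new}
The contribution is the simpler proofs. There are four simplifications.

\begin{enumerate}
\item The earlier proof of Theorem~\ref{B} computes all mixed factorial moments by collapsing arbitrarily many saddle connections at once. It must first show that the surfaces where this fails are rare, including those with two short saddle connections sharing a zero. We split one zero and obtain only an inequality. Applied to a test function $F$ and to $1-F$, that inequality and the first moment force asymptotic equality. No higher moments or estimates for pairs of saddle connections are needed.
\item Part (b) follows by comparing two nested sets of slopes. This replaces the tracking of consecutive pairs along the geodesic flow in \cite{FS}, and improves the constant from $2e(2+1/a)$ to $2/a$.
\item Part (a) follows from Birkhoff's theorem for the horocycle flow. We do not quote equidistribution of circles, the Eskin--Masur counting asymptotics, or a Palm convergence theorem. In particular, the equidistribution hypothesis $(\ast)$ that \cite{FS} imposes on $\mu$ is not needed.
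\item Absolute continuity is proved on single orbits, without period coordinates or measure classification. Positivity comes from one thin cylinder, in place of an appeal to \cite{AC}.
\end{enumerate}

Several ideas are borrowed. Passing from horocycle averages to circle averages is the method of Bowen and Nevo \cite{BN}. Thin sectors are renormalized to triangles as in \cite{EM,AC}. The surgery is that of Eskin, Masur and Zorich \cite[\S8]{EMZ}, in the slit form used in \cite{MRR}. Identity \eqref{stein} is a version of the Chen--Stein characterization of the Poisson law \cite{Ch}. The subgroups used in (c), the dimension count there, and the rescaling to length $1/g$ are as in \cite{FS}.

\section{Quoted facts and a convergence lemma}

Write $|B|$ for Lebesgue measure and $r_\theta$ for rotation by $\theta$. Put
\[
d_R=\begin{pmatrix}1/R&0\\0&R\end{pmatrix},\qquad h_s=\begin{pmatrix}1&0\\-s&1\end{pmatrix}.
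\]
Thus $d_R$ multiplies slopes by $R^2$, and $h_s$ subtracts $s$ from them. Let $\Lambda^*_X$ consist of the shortest vector of $\Lambda_X$ on each ray from the origin that meets $\Lambda_X$. For a bounded Borel set $B\subset\R^2$ put $N_B(X)=\#(\Lambda_X^*\cap B)$. Then $N_{AB}(AX)=N_B(X)$ for $A\in\SL$.

Besides textbook ergodic theory and probability, we use the following facts.

\begin{enumerate}
\item[(F1)] $N_B\in L^p(\mu)$ for some $p>1$, and $\int N_B\,d\mu=c|B|$ with $c=c(\mu)>0$. This is the Siegel--Veech formula with the Eskin--Masur integrability bound \cite{Ve}, \cite[\S\S2, 5]{EM}.
\item[(F2)] In period coordinates, the cone $\R_{>0}\cM$ is locally a finite union of subspaces $V\otimes\R^2$ of real dimension $\dim_\R\cM+1$ \cite{EMi}. Here $V\subset H^1(X,\Sigma;\R)$, and $\Sigma$ is the set of zeros. We use this only for singularity in (c). It is trivial for Masur--Veech measures.
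\item[(F3)] Every translation surface contains a cylinder \cite{Ma}.
\end{enumerate}

Theorem~\ref{B} needs two numerical inputs, both also used by the earlier proof. Zeros are labelled and have orders $\kappa_i$. The Masur--Veech volume has the usual normalization: at area one, Lebesgue measure in integral period coordinates equals $d\vol\cdot d\sqrt{\text{area}}$.

\begin{enumerate}
\item[(F4)] $\vol\,\cH^1(\kappa)=4\prod_i(\kappa_i+1)^{-1}\,(1+O(1/g))$ \cite[Theorem 1.4]{Ag20}.
\item[(F5)] In a connected stratum, the expected number of holonomy vectors in $B$ of saddle connections from the $i$th zero to the $j$th zero is $c_{ij}|B|$, where
\[
c_{ij}\le(\kappa_i+1)(\kappa_j+1)(1+O(1/g))\quad(i\ne j),\qquad c_{ii}=O\bigl((\kappa_i+1)^2\bigr).
\]
The first bound is from \cite[Theorem 1.2]{Ag19}. The second is due to Vallejos and to Randecker \cite[Corollary 7.4]{Ra}. Both are recorded in \cite[\S4]{MRR}.
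\end{enumerate}

From now on $U$ denotes a finite union of bounded open intervals, and
\[
T_U=\{(x,y):0<x<1,\ y/x\in U\}.
\]
Then $|T_U|=|U|/2$ and $\#(\xi(X)\cap U)=N_{T_U}(X)$. Since $\xi(h_sX)=\xi(X)-s$, the slope process is stationary, with intensity $\lambda=c/2$. The flow $h_s$ is ergodic by Moore's theorem, so by Birkhoff's theorem $\xi_\mu$ is almost surely unbounded in both directions.

Both limit theorems will follow from the next lemma.

\begin{lemma}\label{conv}
Let $\eta_n$ and $\eta$ be processes, and suppose that the law of one gap of $\eta$ has no atoms. Suppose that for every $U$,
\[
\PP(\eta_n\cap U=\emptyset)\to\PP(\eta\cap U=\emptyset),\qquad \E\,\#(\eta_n\cap U)\to\E\,\#(\eta\cap U).
\]
Then $\eta_n\to\eta$ in distribution, and $G^J_{\eta_n}(t)\to G^J_\eta(t)$ for all $J$ and $t$.
\end{lemma}

\begin{proof}
The first conclusion is Kallenberg's standard criterion for convergence to a simple point process \cite[Proposition 3.22]{Re}.

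Let $Z$ count the points in $(0,1]$, and let $W\le Z$ count those $x_i\in(0,1]$ with $\Delta_{i+j_\ell}\le t_\ell$ for all $\ell$. Almost surely $\eta$ avoids $0$ and $1$ and has no gap equal to any $t_\ell$. At such a configuration $W$ and $Z$ are locally constant in the vague topology. Hence $W(\eta_n)\to W(\eta)$ and $Z(\eta_n)\to Z(\eta)$ in distribution.

Since also $\E Z(\eta_n)\to\E Z(\eta)$, the variables $Z(\eta_n)$ are uniformly integrable, and therefore so are the $W(\eta_n)$. Thus $\E W(\eta_n)\to\E W(\eta)$. Finally, $G^J(t)=\E W/\E Z$ by \eqref{palm}.
\end{proof}

\section{Regularity: Theorem \ref{A}(b)--(d)}

\begin{proof}[Proof of (b)]
Let $G=G^{(0)}$. For $t>0$ let $\xi^t(X)$ be the set of slopes of the vectors of $\Lambda_X$ with $0<x<\sqrt t$. Then $\xi^t(X)=t^{-1}\xi(d_{\sqrt t}X)$. So on average $\xi^t$ has $\lambda tL$ points in $(0,L]$, and $\lambda tL\,G(t)$ of them are followed by a gap of length at most $1$.

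Let $t<t'$. Then $\xi^t\subset\xi^{t'}$, and we call the points of $\xi^{t'}\setminus\xi^t$ new. They have intensity $\lambda(t'-t)$. A gap of $\xi^{t'}$ either is a gap of $\xi^t$ or has a new endpoint, and each new point borders two gaps. Counting the gaps of length at most $1$ that start in $(0,L]$ gives
\[
\lambda t'L\,G(t')\le\lambda tL\,G(t)+2\lambda(t'-t)(L+1).
\]
Divide by $\lambda t'L$ and let $L\to\infty$. Since $t/t'<1$, we obtain
\[
0\le G(t')-G(t)\le 2(t'-t)/t' .
\]
Also $G(0)=0$ and $G$ is right-continuous. Hence $G$ is continuous.

Replacing $\Delta_i$ by $\Delta_{i+j}$ changes the one-gap count in \eqref{palm} by at most $|j|$. Letting $L\to\infty$ shows that every marginal of $Q^J$ has distribution function $G$. Therefore $|G^J(t')-G^J(t)|\le\sum_\ell|G(t'_\ell)-G(t_\ell)|$, which proves (b).
\end{proof}

\begin{proof}[Proof of (c)]
\emph{Absolute continuity.} By taking a marginal, it suffices to treat $m=2$. Let $E\subset\R^2$ be a Borel null set, and write $s(v)$ for the slope of $v$. Call a quadruple $v_1,\dots,v_4\in\Lambda_X$ admissible if $\{\R v_1,\R v_2\}$ and $\{\R v_3,\R v_4\}$ are different pairs of distinct lines. Call $X$ bad if some admissible quadruple satisfies
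\[
\bigl(s(v_2)-s(v_1),\ s(v_4)-s(v_3)\bigr)\in E .
\]
Any two different gaps come from an admissible quadruple. So it suffices to show that the bad set is $\mu$-null.

Fix any $X$ and an admissible quadruple $v_i=(x_i,y_i)$. Apply $A_{q,u}=d_{\sqrt q}\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$, where $q>0$ and $u\in\R$. The pair of slope differences becomes
\[
q\,\bigl(p_{12}(u),p_{34}(u)\bigr),\qquad p_{ij}(u)=\frac{x_iy_j-x_jy_i}{(x_i+uy_i)(x_j+uy_j)} .
\]
By admissibility the two numerators are nonzero and the two denominators are not proportional. So $p_{34}/p_{12}$ is a nonconstant rational function, and preimages of null sets under it are null.

Almost every line through the origin meets $E$ in a set of length zero. Hence, for almost every $u$, the displayed point lies outside $E$ for almost every $q$. There are countably many quadruples, so $A_{q,u}X$ is bad only for a null set of $(q,u)$. By Fubini's theorem and the invariance of $\mu$, the bad set is $\mu$-null.

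\emph{Singularity.} Let $n=\dim_\R\cM\le m$. By (F2), every gap vector of every $X\in\cM$ has the form
\[
\bigl(s(\phi(\beta_\ell))-s(\phi(\alpha_\ell))\bigr)_{\ell=1}^m .
\]
Here $\alpha_\ell,\beta_\ell$ are integral relative homology classes, and the period vector $\phi$ lies in one of countably many spaces $V\otimes\R^2$ of dimension $n+1$. Scalings and the shears $h_s$ preserve both this space and the displayed vector. We may therefore assume $\phi(\alpha_1)=(1,0)$, which confines $\phi$ to an affine space of dimension $n-1$. Thus $Q^J$ is carried by countably many smooth images of open subsets of $\R^{n-1}$. These are null in $\R^m$.
\end{proof}

\begin{proof}[Proof of (d)]
Choose $X$ in the component so that linearly independent classes in $H_1(X,\Sigma;\Z)$ never have parallel periods. This excludes only a null set. By (F3), $X$ has a maximal cylinder. Its closure is not all of $X$. Otherwise its boundary saddle connections, which are parallel, and one crossing saddle connection would generate $H_1(X,\Sigma;\Z)$. That group would then have rank at most $2<2g$.

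Shrink the height of this cylinder and rescale to area one. This keeps us in the component and makes the area $\varepsilon$ of the cylinder as small as we wish. Use $\SL$ to make its core curves vertical and its horizontal width $1/2$. It is then crossed by saddle connections with holonomies $(1/2,\,y+2\varepsilon j)$, $j\in\Z$, for some $y$. Their slopes form a progression of step $4\varepsilon$.

Given $t\in(0,\infty)^m$, put $k=\max_\ell|j_\ell|$ and $\delta=\min(1,t_1,\dots,t_m)$. For small $\varepsilon$, our surface has at least $2k+2$ points of $\xi$ in $(0,\delta)$. Saddle connections persist under small deformations, so this holds on a nonempty open set, which has positive measure. On that set, the $(k+1)$st point $x_i$ in $(0,\delta)$ satisfies $\Delta_{i+j_\ell}\le\delta$ for all $\ell$. By \eqref{palm}, $G^J(t)>0$.
\end{proof}

\section{The limit in fixed genus: Theorem \ref{A}(a)}

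For $f\in L^p(\mu)$ with $p>1$, put $\bar f_s(X)=\frac1{2\pi}\int_0^{2\pi}f(h_sr_\theta X)\,d\theta$. The maximal function $\sup_{L>0}\frac1L\int_0^L|f\circ h_s|\,ds$ lies in $L^p(\mu)$ by the maximal ergodic theorem. By rotation invariance and Fubini's theorem, almost every $X$ therefore has two properties: this maximal function is integrable over the circle $\{r_\theta X\}$, and Birkhoff's theorem for $f$ holds at almost every point of that circle. Dominated convergence gives $\frac1L\int_0^L\bar f_s(X)\,ds\to\int f\,d\mu$. Taking differences, we get for every $\varepsilon>0$
\begin{equation}\label{birk}
\frac1{\varepsilon R}\int_R^{(1+\varepsilon)R}\bar f_s(X)\,ds\longrightarrow\int f\,d\mu\qquad(R\to\infty).
\end{equation}

Let $\Phi(n)$ be either $n$ or $\min(n,1)$. By (F1), almost every $X$ satisfies \eqref{birk} for all the countably many functions $f=\Phi(N_B)$ with $B$ a finite union of closed rational rectangles. Fix such an $X$. We claim that for every $U$,
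\begin{equation}\label{goal}
\E\,\Phi\bigl(\#(R^2\xi^R_X\cap U)\bigr)\longrightarrow\int\Phi(N_{T_U})\,d\mu .
\end{equation}

Let $S_R$ be the set of nonzero vectors with length at most $R$ and argument in $R^{-2}U$. For large $R$ we have $\#(R^2\xi_X^R\cap U)=N_{S_R}(r_{-\theta}X)$. Moreover,
\[
d_RS_R=\bigl\{\rho\,\bigl(\cos(u/R^2),\,R^2\sin(u/R^2)\bigr):0<\rho\le1,\ u\in U\bigr\}.
\]
As $R\to\infty$, this set eventually contains any given compact subset of $T_U$, and eventually lies in any given neighbourhood of $\overline{T_U}$.

With $\beta=\arctan s$ and $\sigma=\sqrt{1+s^2}$, direct multiplication gives
\[
h_sr_\beta=b\,d_R,\qquad b=\begin{pmatrix}R/\sigma&-s/(\sigma R)\\0&\sigma/R\end{pmatrix}.
\]
Hence $N_{S_R}(r_{-\theta}X)=N_{b\,d_RS_R}(h_sr_{\beta-\theta}X)$. For $s\in[R,(1+\varepsilon)R]$, the matrix $b$ is within $O(\varepsilon+1/R)$ of the identity.

Given $\delta>0$, choose finite unions $B^\pm$ of closed rational rectangles with
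\[
B^-\subset T_U,\qquad \overline{T_U}\subset\operatorname{int}B^+,\qquad |B^+\setminus B^-|<\delta .
\]
Put $f^\pm=\Phi(N_{B^\pm})$. If $\varepsilon$ is small and $R$ is large, then $B^-\subset b\,d_RS_R\subset B^+$ for all $s\in[R,(1+\varepsilon)R]$. Averaging over $\theta$ gives, for all these $s$,
\[
\bar f^-_s(X)\le\E\,\Phi\bigl(\#(R^2\xi^R_X\cap U)\bigr)\le\bar f^+_s(X).
\]
Now average over $s$ and use \eqref{birk}. Every limit point of the middle term lies in $[\int f^-d\mu,\int f^+d\mu]$. This interval contains $\int\Phi(N_{T_U})\,d\mu$ and has length at most $c\delta$ by (F1). This proves \eqref{goal}.

The two choices of $\Phi$ give the two limits required in Lemma~\ref{conv}, and the gap law has no atoms by (b). So $R^2\xi^R_X\to\xi_\mu$ in distribution, and $G^J_{R^2\xi_X^R}(t)\to G^J(t)$. Taking $L$ in \eqref{palm} to be the period $2\pi R^2$ shows that $G^J_{R^2\xi_X^R}(t)$ is exactly the proportion in (a). \qed

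\section{The limit in large genus: Theorem \ref{B}}

For $k\ge0$ put $n_k=2g-2-2k$ and $\cH_k=\cH^1(2^k,1^{n_k})$, so that $\cH_0$ is the principal stratum. Let $V_k$ be the volume of $\cH_k$, and let $\PP_k$ and $\E_k$ refer to the normalized volume. In all asymptotics $k$ is fixed and $g\to\infty$. For large $g$ the stratum $\cH_k$ is connected \cite{KZ}.

Call $Y\in\cH_{k+1}$ \emph{$\delta$-good} if no saddle connection of length at most $10\delta$ starts at its last double zero $z$.

\begin{lemma}\label{split}
Let $B$ be a Borel subset of $\{v=(x,y):x>0,\ \|v\|\le\delta\}$, and put $N=N_B$. For every $F:\Z\to[0,1]$,
\[
\E_k[N\,F(N-1)]\ \ge\ 3n_k(n_k-1)\,\frac{V_{k+1}}{V_k}\,|B|\;\E_{k+1}\bigl[F(N)\,\mathbf 1_{\delta\text{-good}}\bigr].
\]
\end{lemma}

\begin{proof}
Let $Y$ be $\delta$-good. The ball of radius $3\delta$ about $z$ is an embedded cone of angle $6\pi$. Indeed, a growing ball about $z$ remains such a cone until it reaches a zero or touches itself. Either event produces a saddle connection from $z$ of length at most twice the radius.

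\emph{The surgery.} Let $v\in B$. Three segments with holonomy $v$ start at $z$. Choose two of them, cut along both, and glue the left bank of each slit to the right bank of the other. The two tips merge into a simple zero $z_+$. The sectors of angles $4\pi$ and $2\pi$ at $z$ close up into a simple zero $z_-$ and a regular point $z_0$. The two seams have holonomy $v$ and end at $z_+$. One starts at $z_0$, and the other is a saddle connection $\gamma$ starting at $z_-$.

Choose labels for $z_-$ and $z_+$, keeping the other zeros in their order. The result is a surface $X\in\cH_k$. For each pair $(Y,v)$ there are $3n_k(n_k-1)$ choices of slits and labels. We discard the null set of data for which $v$ is parallel to a vector of $\Lambda_Y$, or for which $X$ or $Y$ has a nontrivial automorphism.

\emph{It adds exactly one short saddle connection.} Consider straight segments of length at most $\delta$ that start at a zero of $X$. Those starting at an old zero do not reach the seams, so they are the same as in $Y$.

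A segment that leaves $z_-$, $z_+$ or $z_0$ other than along a seam corresponds in $Y$ to a segment leaving $z$ or a tip. It stays in the cone. It does not return to the slits, because it subtends an angle less than $\pi$ at $z$, while the slits are radial and at least $2\pi$ apart. So it meets no further zero. This also covers the continuation of the second seam through $z_0$.

Thus the saddle connections of $X$ of length at most $\delta$ are those of $Y$, together with $\gamma$ and its reverse. In particular, $\gamma$ is the only one with holonomy $v$, and
\[
v\in\Lambda_X^*\cap B,\qquad N(X)=N(Y)+1 .
\]

\emph{Each $X$ arises at most $N(X)$ times.} The pair $(X,v)$ determines $\gamma$, and hence $z_\pm$ and their labels. The seams are the two segments with holonomy $v$ that end at $z_+$. Cutting and regluing them recovers $Y$ and the chosen slits.

\emph{It preserves volume locally.} Take a basis of $H_1(Y,\Sigma;\Z)$ consisting of $2g$ closed curves and of paths from $z$ to the other zeros. Choose them to avoid the slits, with the paths leaving $z$ through the sector of angle $4\pi$. The surgery replaces a disc by a disc. So these curves and paths, together with $\gamma$, form an integral basis of the relative homology of $X$.

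In these bases, the periods of $X$ are the periods of $Y$ followed by $v$. The surgery is also defined on nearby surfaces of any area, and it preserves area. Hence $d\vol(X)=d\vol(Y)\,dv$.

Integrating $F(N(Y))=F(N(X)-1)$ over all the data now gives
\[
3n_k(n_k-1)\,|B|\int_{\delta\text{-good}}F(N)\,d\vol\ \le\ \int_{\cH_k}N\,F(N-1)\,d\vol .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix $U$, and put $\nu=8|U|$, $B=g^{-1}T_U$ and $N=N_B$. Since $d_gT_{g^{-2}U}=B$, the count $\#(g^2\xi_g\cap U)$ has the law of $N$ under $\PP_0$.

We have $|B|=\nu/(16g^2)$, and Lemma~\ref{split} applies with some $\delta=O(1/g)$. By (F4), $V_{k+1}/V_k\to4/3$. So the coefficient in the lemma tends to $3\cdot4\cdot\frac43\cdot\frac{\nu}{16}=\nu$. Summing (F5) over all ordered pairs of zeros gives
\begin{equation}\label{mean}
\E_kN\le(16g^2+O(g))\,|B|=\nu+o(1).
\end{equation}
Summing it only over the pairs that start at $z$ shows, by Markov's inequality, that $Y$ fails to be $\delta$-good with probability $O(g\delta^2)=o(1)$. Hence, uniformly in $F:\Z\to[0,1]$,
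\[
\E_k[N\,F(N-1)]\ge\nu\,\E_{k+1}F(N)-o(1).
\]

Apply this inequality to both $F$ and $1-F$. The two left sides add up to $\E_kN$, and the two right sides add up to $\nu-o(1)$. By \eqref{mean}, both inequalities are therefore asymptotic equalities:
\begin{equation}\label{stein}
\E_k[N\,F(N-1)]=\nu\,\E_{k+1}F(N)+o(1),\qquad\text{uniformly in }F .
\end{equation}
Taking $F=1$ gives $\E_0N\to\nu$.

Put $\varphi_k(u)=\E_k(1-u)^N$ for $u\in[0,1]$. Taking $F(n)=(1-u)^n$ for $n\ge0$ in \eqref{stein} gives $\varphi_k'=-\nu\varphi_{k+1}+o(1)$ uniformly. Thus
\[
\varphi_k(u)=1-\nu\int_0^u\varphi_{k+1}(w)\,dw+o(1).
\]
Iterate this a fixed number $n$ of times and use $0\le\varphi_n\le1$. We get
\[
\Bigl|\varphi_0(1)-\sum_{j<n}\frac{(-\nu)^j}{j!}\Bigr|\le\frac{\nu^n}{n!}+o(1).
\]
Letting $g\to\infty$ and then $n\to\infty$ gives $\PP_0(N=0)=\varphi_0(1)\to e^{-\nu}$.

So Lemma~\ref{conv} applies to $g^2\xi_g$, with limit the Poisson process of intensity $8$. The Palm gaps of that process are independent exponentials of rate $8$. Hence
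\[
G^J_{\xi_g}(t/g^2)=G^J_{g^2\xi_g}(t)\longrightarrow\prod_\ell(1-e^{-8t_\ell}).
\]
Pointwise convergence of distribution functions on $\R^m$ to a continuous distribution function is uniform (P\'olya's theorem). This completes the proof.
\end{proof}

\end{document}
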